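# Ordering and the Critical Effective Dimension of Flocks in the Standard Vicsek Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the Standard Vicsek Model (SVM) indicate that its flocks are networks of effective dimension $D\simeq4$ and that, once frozen, they sustain the mean-field order parameter $\sin(\pi\eta)/\pi\eta$. We obtain both values rigorously from the microscopic rules, for a dense, initially aligned flock of $N$ moving particles filling a periodic box of side $L$. For every noise amplitude $0<\eta<1$, if $N$ exceeds $L^4$ by a power of $\log N$, the flock stays connected, homogeneous and ordered for a time that is stretched-exponential in $N/L^4$. Its relative density fluctuations are Gaussian with variance of order $L^4/N$, and we compute the prefactor. For $D\le4$, they instead reach order one, up to logarithms, before a particle can diffuse across the box. Thus $D=4$ is the critical effective dimension of homogeneous SVM flocks.

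## 1. Introduction

Bird flocks, fish schools and locust swarms move coherently over distances much larger than the range at which their members perceive each other. The Standard Vicsek Model (SVM) [1] reduces this phenomenon to self-propulsion, local alignment and noise. It orders in two dimensions, where the Mermin–Wagner theorem [2] forbids order in its equilibrium relative, the XY model.

Baglietto, Albano and Candia [3,4] examined this contrast by treating flocks as networks. In their simulations, the average path length of a cluster of mass $m_c$ grows as $m_c^{1/D}$ with $D=4.0(2)$, and its mean degree grows as $m_c^{0.50(1)}$. With the displacements suppressed, the clusters stay close to the infinite-density order parameter $\sin(\pi\eta)/\pi\eta$ [5]. These authors related this behavior to the upper critical dimension of the XY model. They did not derive the value four from the dynamics.

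On the theoretical side, the continuum theory of Toner and Tu [6] predicts that nonlinear fluctuations dominate below four spatial dimensions. Theories of this type also predict giant number fluctuations [6,7]. The exponents are still debated [8], while the transition itself is now generally regarded as discontinuous [9]. Approaches that start from the particles assume molecular chaos [10] or use an annealed interaction graph [11].

Rigorous results mostly concern noiseless linearized rules [12] or mean-field limits of continuous-time models [13]. For noisy discrete-time dynamics, Chen [14] proved that finite systems keep switching between order and disorder, so order should be expected to have a finite lifetime. Su, Yu and Chen [15] proved synchronization in mean for sufficiently small noise. We know of no earlier theorem that controls the ordered state of the SVM over long times, at fixed noise, in a box of growing size.

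The aim of this work is to prove such a theorem and to show that it singles out $D=4$. In Section 2 we define the model. Section 3 states the finite-size and dynamic scaling laws. Section 4 proves them and treats frozen flocks. Our conclusions are in Section 5.

## 2. The Standard Vicsek Model (SVM)

We consider $N$ particles in a periodic square of side $L$, with density $\rho=N/L^2$ and unit interaction radius. The speed $v\in(0,1)$ and the noise amplitude $\eta\in(0,1)$ are fixed. We use angular noise and the backward update rule:

$$
x_i^{t+1}=x_i^t+ve^{\mathrm i\theta_i^t},\qquad
\psi_i^{t+1}=\operatorname{Arg}\sum_{j:\,|x_j^t-x_i^t|\le1}e^{\mathrm i\theta_j^t},\qquad
\theta_i^t=\psi_i^t+\xi_i^t. \tag{1}
$$

The $\xi_i^t$ are independent and uniform on $[-\pi\eta,\pi\eta]$. Neighbors are evaluated at time $t$. Hence $\xi^t$ is independent of the history $\mathcal F_t$ of $(x,\psi)$ up to time $t$.

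Initially the positions are independent and uniform, and $\psi_i^0=0$. This is the state reached one step after a perfectly aligned start. We write

$$
a=\mathbb E e^{\mathrm i\xi}=\frac{\sin\pi\eta}{\pi\eta},\qquad
\varphi_t=\frac1N\Big|\sum_i e^{\mathrm i\theta_i^t}\Big|,\qquad
d_t(z)=\frac{\#\{i:|x_i^t-z|\le1\}}{\pi\rho}.
$$

The contact network links particles at distance at most one. The degree of particle $i$, counting itself, is $\pi\rho\,d_t(x_i^t)$. As in [3], the effective dimension is defined through the average path length by $APL\propto N^{1/D}$.

## 3. Dense SVM Flocks: Finite-Size and Dynamic Scaling

**Theorem 1.** *There are an absolute constant $\kappa$ and constants $N_0,C$ depending on $\eta,v$ with the following property. Let $N\ge N_0$, $L\ge1000$, $h\ge(\log N)^2$ and $1\le t_*\le e^h$. Put $\ell_*=\min(\sqrt{t_*},L)$ and assume*

$$
h^{10\kappa}\ell_*^2\le\rho. \tag{2}
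$$

*Then, with probability at least $1-e^{-h}$, at all times $t\le t_*$ the contact network is connected, $L/C\le APL\le CL$, and*

$$
\Big|\varphi_t-\frac{\sin\pi\eta}{\pi\eta}\Big|\le h^\kappa\Big(\frac1\rho+\frac1{\sqrt N}\Big),
\qquad
\sup_z|d_t(z)-1|\le h^\kappa\frac{\ell_*}{\sqrt\rho}. \tag{3}
$$

In particular, if $N\ge L^4(\log N)^{20\kappa}$, the ordered homogeneous flock lasts at least $\exp[(N/L^4)^{1/(10\kappa)}]$ steps. The density scale in (3) is exact.

**Theorem 2.** *Let $N\to\infty$ under the hypotheses of Theorem 1, with $\ell_*\ge h^\kappa$. For any deterministic point $z$,*

$$
\frac{d_{t_*}(z)-1}{\sqrt V}\Longrightarrow\mathcal N(0,1),
\qquad \frac{\ell_*^2}{C\rho}\le V\le\frac{C\ell_*^2}{\rho}.
$$

*The variance $V$ is given by (16) below. It is deterministic for $t_*\le hL^2$, and at later times may depend on the direction of the flock. If $L^2\ll t_*\le hL^2$, then*

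$$
V\sim\frac{L^4}{N}\sum_{k\in2\pi\mathbb Z^2\setminus\{0\}}
\frac{2v^2\,\mathbb E[\sin^2\xi]\,k_\perp^2}
{\Omega(k)\,\big(\Omega(k)+|k|^2/8\big)\,\big(\Omega(k)+|k|^2/4\big)}, \tag{4}
$$

*where $\Omega(k)=v^2\big(k_\parallel^2\operatorname{Var}(\cos\xi)+k_\perp^2\,\mathbb E\sin^2\xi\big)$ and the components refer to the initial heading.*

**Corollary.** *Let $L=N^{1/D}$ with $D>2$ fixed, so that the flock has effective dimension $D$.*

*(a) If $D>4$, then for every $\epsilon>0$ there is $\epsilon'>0$ such that, with probability tending to one, for all $t\le\exp(N^{\epsilon'})$,*

$$
|\varphi_t-a|\le N^{-1/2+\epsilon},\qquad \sup_z|d_t(z)-1|\le N^{2/D-1/2+\epsilon}.
$$

*The exponent $2/D-1/2$ cannot be lowered.*

*(b) If $D\le4$, then at time $t=\lfloor\rho(\log N)^{-20\kappa}\rfloor\ll L^2$ we have $|d_t(z)-1|\ge(\log N)^{-10\kappa-1}$ with probability tending to one.*

Part (a) follows from Theorems 1 and 2 with $h=N^{\epsilon'}$, and part (b) with $h=(\log N)^2$. At the threshold, $APL\asymp N^{1/4}$ and the mean degree is of order $N^{1/2}$. These are the exponents measured in [3,4].

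**Theorem 3.** *In Theorem 1, suppose that $h^{10\kappa}L^2\le\rho$. Freeze the positions at a given time $t\le t_*$ and continue to update the angles with any fixed noise amplitude $\eta_f\in(0,1)$. For large $N$, with probability at least $1-2e^{-h}$, the order parameter is within $2h^\kappa N^{-1/2}$ of $\sin(\pi\eta_f)/\pi\eta_f$ during the next $e^h$ steps.*

Heuristically, the heading of a region of size $\ell$ fluctuates by $\rho^{-1/2}$, and the fluctuation lasts a time $\ell^2$. The region therefore drifts sideways by $\ell^2\rho^{-1/2}$. This equals its own size when its mass $\rho\ell^2$ is of order $\ell^4$. The estimate is a Ginzburg criterion for the advective nonlinearity of [6].

The main obstacle to a proof is that alignment does not conserve momentum. It produces a quadratic source term that is too large to be summed in absolute value over $L^2$ steps. We show that the integral of this source over a disc is only of the order of the perimeter. The cancellation comes from reflection symmetry and martingale estimates. The splitting of the fields into a stochastic convolution and a smoother remainder follows the idea of Da Prato and Debussche [16].

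## 4. The Persistence of Orientation Ordering in SVM Flocks

### 4.1 Setting

Put $\lambda=\rho^{-1/2}$, $T_0=\lceil hL^2\rceil$ and $T=\min(t_*,2T_0)$. Then $T\le3h\ell_*^2$ and $\lambda\sqrt T\le h^{1-5\kappa}$.

We work in time windows of length $T$. The first starts at $0$. If $t_*>2T_0$, others start at $T_0,2T_0,\dots$ In each window we reset the clock to zero and measure angles from a deterministic reference direction, taken as the first axis. No constant depends on that direction.

We give the first window a past by running the particles with $\psi=0$ from independent uniform positions at time $-T_0$. This does not change the law at time $0$.

**Kernels and fields.** Let $K=\pi^{-1}\mathbf 1_{B(0,1)}$, and let $P_\beta$ be the law of $ve^{\mathrm i(\beta+\xi)}$. Its derivative in $\beta$ is

$$
P'_\beta=(2\pi\eta)^{-1}\big(\delta_{ve^{\mathrm i(\beta+\pi\eta)}}-\delta_{ve^{\mathrm i(\beta-\pi\eta)}}\big).
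$$

Kernels act by convolution. Set $P=P_0$, $P'=P'_0$ and $G=PK$. We write $|\mu|$ for total variation, $\|g\|$ for the supremum norm, and $\operatorname{osc}g=\sup_{|y|\le1}\|g(\cdot+y)-g\|$. Functions are identified with the measures they define. Let

$$
n_t=\frac1\rho\sum_i\delta_{x_i^t},\qquad
m_t=\frac1\rho\sum_i\psi_i^t\delta_{x_i^t},\qquad
W_t=\frac1{a\rho}\sum_i\sin\xi_i^t\,\delta_{x_i^t}.
$$

Thus $d_t=Kn_t$. Define also

$$
u_t=Km_t,\qquad p_t=u_t+KW_t,\qquad X_t=\sum_{s=0}^tG^{t-s}KW_s,\qquad R_t=p_t-X_t.
$$

The remainder $R_t$ is $\mathcal F_t$-measurable, and $R_0=u_0$.

**Induction hypothesis.** Let $\Lambda=h\Lambda_0$, with $\Lambda_0\ge\lambda$ fixed below. Hypothesis $(H_t)$ consists of:

- $\frac12\le d_s\le2$ and $\max_i|\psi_i^s|\le\Lambda$ for $-T_0\le s\le t$;
- $\max_i|\psi_i^0|\le\Lambda_0$;
- $\|R_s\|\le\Lambda$ and $\operatorname{osc}R_s\le\Lambda(s+1)^{-1/2}$ for $0\le s\le t$.

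All estimates at time $t\le T$ are made on this event. We stop every martingale at the first time one of these conditions fails, so no conditioning on the future is involved.

**Conventions.** Constants $C$ may depend on $\eta$ and $v$. We write $A\lesssim B$, or $A=O_h(B)$, if $|A|\le h^cB$ for large $N$ outside an event of probability $N^{O(1)}e^{-4h}$. The exponent $c$ is absolute and does not depend on $\Lambda$. Constants and logarithms are absorbed in this notation, and union bounds over $N^{O(1)}$ events are allowed. Quantities of size $N^{O(1)}e^{-h/C}$ are called negligible.

With $c$ large enough for all the estimates below, we take

$$
\Lambda_0=h^{c+1}\lambda,\quad \kappa=2c+5,\qquad\text{so that}\qquad
h^c\Lambda\sqrt T\le h^{-1},\quad h^c\Lambda^2\sqrt T\le\lambda. \tag{5}
$$

We reveal the noises in the lexicographic order of $\alpha=(s,i)$, and write $x_\alpha=x_i^s$ and $x'_\alpha=x_i^{s+1}$. By Azuma's inequality, a martingale whose increments have predictable bounds $w_\alpha$ with $\sum w_\alpha^2\le B^2$ has maximum $\lesssim B$.

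Call a signed measure a *difference* if it has total mass zero, and its total variation and radius of support are at most $C$. The kernel $1-K$ counts as two differences, because

$$
1-K=\tfrac12\int(\delta_0-\delta_y)(\delta_0-\delta_{-y})K(y)\,dy.
$$

**Lemma 1.** *For differences $\Delta_1,\dots,\Delta_j$, with $0\le j\le3$, and $s\le4T_0$,*

$$
|\Delta_1\cdots\Delta_jP^s|\le C(s+1)^{-j/2},\qquad
\|K\Delta_1\cdots\Delta_jP^s\|\lesssim(s+1)^{-1-j/2},
$$

*on the torus and in the plane. For $s\ge T_0/2$, $P^s$ differs negligibly in total variation from the uniform law on the torus. The same statements hold for $G$.*

*Proof.* The map $(\xi,\xi')\mapsto e^{\mathrm i\xi}+e^{\mathrm i\xi'}$ is somewhere a local diffeomorphism. So $P^2$ dominates a positive multiple of the uniform law on a small square, and $P^s$ contains a binomial number of such factors, with mean proportional to $s$.

The convolution of $q$ such factors has independent unimodal coordinates with densities at most $Cq^{-1/2}$. A bounded shift therefore changes it by at most $Cq^{-1/2}$ in total variation. This proves the first bound for $j=1$.

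The same domination gives $|\hat P(k)|\le e^{-\min(|k|^2,1)/C}$, and van der Corput's lemma gives $|\hat P(k)|\le C|k|^{-1/2}$. Fourier inversion yields $\|KP^s\|\le C((s+1)^{-1}+L^{-2})$. Parseval's identity bounds the distance to the uniform law by $Ce^{-s/(CL^2)}$. For the remaining cases, split $P^s$ into nearly equal powers and use $G^s=K^sP^s$. ∎

Since $d_s\le2$, every signed measure $\mu$ satisfies

$$
\rho^{-2}\sum_i\sup_{|y|\le1}|K\mu(z-x_i^s-y)|^2\le C\lambda^2\,|\mu|\,\|K\mu\|. \tag{6}
$$

### 4.2 Local fluctuations

The interaction kernel is discontinuous, so products of fluctuating fields need a separate estimate. A *region* is a disc $O$ of radius 20 centered on a fixed grid of mesh about one. Put $\delta=N^{-100}$.

A *noise measure*, on points or on pairs of points, is a sum $\sum_\alpha\omega_\alpha$ of measure-valued martingale differences with two properties.

- **(N1)** On each region, the variations of the $\omega_\alpha$ have predictable bounds $w_\alpha$ with $\sum w_\alpha^2\lesssim\lambda^2$.
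- **(N2)** The sum of their variation measures has mass at most $N^4$. In each point coordinate, it gives mass $\lesssim\lambda^2$ to all annuli $\{x:\,\big||x-z|-1\big|\le\delta\}$.

A measure is *small* if, on each region, it is a combination of boundedly many noise measures, with bounded and possibly random coefficients, plus a measure of variation $\lesssim\Lambda$.

Property (N2) will always hold for the following reason. Since $v<1$, every translate of $P_\beta$ gives mass at most $C\sqrt\delta$ to an annulus of radius one and width $4\delta$. The same is true of $K$. The probability that such an annulus contains at least $h$ particles at a given time is thus at most $(CN\sqrt\delta)^h$. A union bound over a $\delta$-grid of centers covers all annuli. Our measures consist of atoms of weight $O(1/\rho)$ at the particle positions at one or two times, together with terms already convolved with some $P_\beta$ or with $K$.

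An *admissible kernel* depends on at most three integration variables, each a point or a pair of points of $O$, and on boundedly many parameters in $O$. It is the product of a deterministic function, with supremum and Lipschitz constant at most $C$, and boundedly many factors $K(y-y')$. In each factor, $y$ and $y'$ belong to different variables or parameters.

**Lemma 2.** *The integral of an admissible kernel against $j\le3$ small measures is $\lesssim\Lambda^j$, uniformly in the parameters. For noise measures it is $\lesssim\lambda^j$.*

*Proof.* For noise measures we use induction on $j$, uniformly over the index at which all the sums are truncated. The case $j=0$ is trivial.

Fix the parameters and expand the increment of the product at index $\alpha$. Terms with exactly one factor $\omega_\alpha$ are martingale differences. Treating the variable of that factor as a parameter, the induction hypothesis bounds them by $O_h(w_\alpha\lambda^{j-1})$. We stop when that bound fails, and Azuma's inequality bounds their sum by $O_h(\lambda^j)$. Terms with $q\ge2$ such factors sum in absolute value to $O_h(\lambda^{j-q}\sum w_\alpha^q)=O_h(\lambda^j)$.

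Now give each factor $K$ its own copy of any parameter it contains, and take a union bound over a $\delta$-grid of parameters. Factors that involve only parameters can be dropped. Moving a parameter by $\delta$ in the Lipschitz factor changes the integral by at most $C\delta N^{12}$. Moving it in a factor $K$ affects one variable, only on an annulus. By (N2) and induction, this costs $O_h(\lambda^2\lambda^{j-1})$. The bound is therefore uniform.

For small measures, expand the product and treat as parameters the variables carried by the parts of variation $\lesssim\Lambda$. ∎

The same grid argument applies to $K\mu$ whenever $\mu$ satisfies (N2). Pointwise Azuma bounds then become uniform in space at the cost $O_h(\lambda^2)$. In particular, (6) and Lemma 1 give $\|X_t\|\lesssim\lambda$.

Define the pair measures

$$
M_t=\frac1\rho\sum_i\delta_{(x_i^t,x_i^{t+1})},\qquad
\nu_t(dx,dx')=\frac{M_t(dx,dx')}{d_t(x)}-dx\,P(dx'-x).
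$$

**Lemma 3.** *Under $(H_t)$, for $0\le s\le t+1$ the measure $n_s-d_s$ is small, and*

$$
\operatorname{osc}d_s\lesssim\Lambda,\qquad \|d_s-1\|\lesssim\Lambda\sqrt T.
$$

*For $0\le s\le t$, the measures $m_s$, $W_s$ and $\nu_s$ are small.*

*Proof.* We have $n_{s+1}=Pn_s+\zeta_s+j_s$, where

$$
\zeta_s=\frac1\rho\sum_i\big(\delta_{x_i^{s+1}}-P_{\psi_i^s}\delta_{x_i^s}\big),\qquad
j_s=\int_{-\Lambda}^{\Lambda}P'_\beta\,n_s^\beta\,d\beta. \tag{7}
$$

Here $n_s^\beta$ is $\operatorname{sgn}\beta$ times the part of $n_s$ for which $\beta$ lies between $0$ and $\psi_i^s$. Iterating from time $-T_0$ gives, up to a negligible measure,

$$
n_s=1+Z_s+I_s,\qquad Z_s=\sum_{\tau=1}^{s+T_0}P^{\tau-1}\zeta_{s-\tau},\qquad I_s=\sum_{\tau=1}^{s+T_0}P^{\tau-1}j_{s-\tau}.
$$

On a region, the increments of $Z_s$ at lag $\tau$ have predictable bounds $w_\alpha\lesssim1/(\rho\tau)$, by Lemma 1. The sum of these bounds over the particles is at most $C$. Hence $Z_s$ is a noise measure, and $\|KZ_s\|\lesssim\lambda$.

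At most $2T+1$ terms of $I_s$ are nonzero, and $P'_\beta$ is a difference. On each region, $I_s$ therefore has variation at most $C\Lambda\sum\tau^{-1/2}\le C\Lambda\sqrt T$. For any difference $\Delta$, the variation of $\Delta I_s$ there is at most $C\Lambda\sum\tau^{-1}\lesssim\Lambda$. The first claims follow, since $d_s=1+KZ_s+KI_s$ and $n_s-d_s=Z_s-KZ_s+(1-K)I_s$ up to negligible terms.

The measure $m_s$ has local variation at most $C\Lambda$, and $W_s$ is a noise measure. Finally, writing $\mu\otimes P$ for $\mu(dx)P(dx'-x)$,

$$
d_s\nu_s=\big(M_s-\mathbb E[M_s|\mathcal F_s]\big)+\big(\mathbb E[M_s|\mathcal F_s]-n_s\otimes P\big)+(n_s-d_s)\otimes P.
$$

The first term is a noise measure. The second has local variation at most $C\Lambda$, since $|P_\beta-P|\le C|\beta|$. The third is small. Dividing by $d_s$ preserves smallness, because $1/d_s$ varies by $O_h(\Lambda)$ on a region and $d_s\nu_s$ has bounded variation there. ∎

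Below, $\bar d$ denotes the value of $d_t$ at the center of the region in use. The measure $n_t-\bar d$ is small on that region.

### 4.3 Equations of motion

Put $\ell_t=\min(\sqrt{t+1},L/10)$, so that $\Lambda\ell_t\le1$. A dot denotes a pointwise product.

**Lemma 4.** *Under $(H_t)$,*

$$
R_{t+1}=GR_t+E_t,\qquad d_{t+1}=Pd_t+P'u_t+K\zeta_t+J_t, \tag{8}
$$

*with $\|E_t\|+\|J_t\|\lesssim\Lambda^2$. If $t\ge1$, $B$ is a given disc of radius $r\in[1,\ell_t]$, and $f=K\mathbf 1_B$, then*

$$
\int_BE_t=\int\frac f{d_t}\cdot Q_t+O_h(\Lambda^2r),\qquad
Q_t=(Pp_{t-1})\cdot(1-K)d_t. \tag{9}
$$

*Proof.* We omit the index $t$ where possible.

*Step 1: the new angle.* Let $\langle\cdot\rangle$ be the average over the neighbors of $i$, of which there are at least $\pi\rho/2$. Then $(p/d)(x_i)=\langle\psi\rangle+a^{-1}\langle\sin\xi\rangle$. Also $\psi_i^{t+1}=\operatorname{Arg}(1+\varepsilon)$, with $\varepsilon=a^{-1}\langle e^{\mathrm i\theta}\rangle-1$. Hoeffding's inequality, conditionally on $\mathcal F_t$, gives $|\varepsilon|\lesssim\Lambda$ and

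$$
\operatorname{Re}\varepsilon=\frac{\langle\cos\xi-a\rangle}a+O_h(\Lambda^2),\qquad
\operatorname{Im}\varepsilon=\frac pd(x_i)+\frac{\langle(\cos\xi-a)\sin\psi\rangle}a+O_h(\Lambda^3).
$$

Since $\operatorname{Arg}(1+\varepsilon)=(1-\operatorname{Re}\varepsilon)\operatorname{Im}\varepsilon+O(|\varepsilon|^3)$, we get $\psi_i^{t+1}=(p/d)(x_i)+U_i$ with

$$
U_i=\frac{\langle(\cos\xi-a)\sin\psi\rangle}a-\frac{\langle\cos\xi-a\rangle}a\,\frac pd(x_i)+O_h(\Lambda^3). \tag{10}
$$

Both explicit terms have conditional mean zero, because $\mathbb E[(\cos\xi-a)\sin\xi]=0$. We truncate $U_i$ at $h^c\Lambda^2$, which changes it only on an exceptional event. Then $|U_i|\lesssim\Lambda^2$ and $\mathbb E[U_i|\mathcal F_t]\lesssim\Lambda^3$. Given $\mathcal F_t$, the variable $U_i$ depends only on the noises of the neighbors of $i$.

*Step 2: the error $E_t$.* Let $e_t=m_{t+1}-Pp_t$. The first equation in (8) holds with $E_t=Ke_t$. For a test function $g$,

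$$
e_t(g)=\int K(x-y)\,g(x')\,(m+W)(dy)\,\nu(dx,dx')+\frac1\rho\sum_iU_i\,g(x_i^{t+1}). \tag{11}
$$

Taking $g=K(z-\cdot)$ and applying Lemma 2 gives $\|E_t\|\lesssim\Lambda^2$.

*Step 3: the integral over $B$.* We have $\int_BE_t=e_t(f)$. The function $f$ is Lipschitz, and it is locally constant outside a strip of width two around $\partial B$. We use a Lipschitz partition of unity $\{\chi\}$ at unit scale. It has $O(r)$ pieces near the strip and $O(r^2)$ near $B$.

In the last sum of (11), replacing $f(x_i^{t+1})$ by $f(x_i^t)$ costs $O_h(\Lambda^2r)$. The contributions of unit cells more than distance two apart are conditionally independent. Split the cells into boundedly many independent families. Hoeffding's inequality then bounds the sum by $O_h(\Lambda^2r+\Lambda^3r^2)=O_h(\Lambda^2r)$.

In the integral of (11), replacing $f(x')$ by $f(y)$ also costs $O_h(\Lambda^2r)$, by Lemma 2 on each piece near the strip. What remains is $(m+W)(f\cdot b)$, where

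$$
b(y)=\int K(x-y)\,\frac{(n-d)(dx)}{d(x)}.
$$

Insert $1/d=1/\bar d-K(n-\bar d)/\bar d^{\,2}+O_h(\Lambda^2)$. The middle term gives a bilinear form in small measures, so

$$
b=\frac{(1-K)d}{d}+O_h(\Lambda^2),\qquad \|b\|\lesssim\Lambda.
$$

Since $b$ is $\mathcal F_t$-measurable, Hoeffding's inequality gives $W(f\cdot b)\lesssim\lambda\Lambda r$. Thus

$$
e_t(f)=m_t\Big(\frac fd\cdot(1-K)d\Big)+O_h(\Lambda^2r).
$$

Now substitute $m_t=Pp_{t-1}+e_{t-1}$. The first part gives the main term of (9). The measure $e_{t-1}$ has local variation $\lesssim\Lambda$, so on each piece $\chi$ we may replace $1/d$ by $1/\bar d$ at the cost $O_h(\Lambda^3)$.

We also have $(1-K)d=(K-K^2)(n_t-\bar d)$, and $K^2$ is Lipschitz. By (11) at time $t-1$, the quantity $e_{t-1}(\chi\cdot f\cdot(1-K)d)$ is therefore a sum of admissible trilinear forms in small measures, plus $O_h(\Lambda^3)$. By Lemma 2, the total contribution of $e_{t-1}$ is $O_h(\Lambda^3r^2)$. This proves (9).

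*Step 4: the error $J_t$.* Since $m=\int n^\beta d\beta$, equation (7) gives

$$
J_t=\int_{-\Lambda}^{\Lambda}(P'_\beta-P')Kn^\beta\,d\beta.
$$

The integrand is at most $C\sup n(B_1\triangle B_2)$, taken over unit discs whose centers are within $\Lambda$ of each other. Such a set has area at most $C\Lambda$ and indicator $\mathbf 1_{B_1}+\mathbf 1_{B_2}-2\,\mathbf 1_{B_1}\mathbf 1_{B_2}$. Lemma 2, applied to $n-d$, gives $n(B_1\triangle B_2)\lesssim\Lambda$. Hence $\|J_t\|\lesssim\Lambda^2$. ∎

### 4.4 The perimeter law

For a bounded function $E$ and a signed measure $g$, define

$$
[E]_\ell=\|E\|+\sup_{z,\ 1\le r\le\ell}\frac1r\Big|\int_{B(z,r)}E\Big|,\qquad
\mathcal V(g)=\sup_{|y|\le1}|(\delta_y-\delta_0)g|.
$$

For $1\le\ell\le L/10$ we have

$$
|g(E)|\le C\log(2\ell)\,[E]_\ell\,\big(\mathcal V(g)+|g|/\ell\big). \tag{12}
$$

To see this, let $K_r$ be the uniform law on $B(0,r)$, and let $r_*$ be the largest power of two not exceeding $\ell$. Write

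$$
1=(1-K_1^2)+\sum_{r=1,2,4,\dots,r_*/2}(K_r-K_{2r})(K_r+K_{2r})+K_{r_*}^2,
$$

and use $\|K_rE\|\le[E]_\ell/r$ and $|(K_r-K_{2r})g|\le Cr\,\mathcal V(g)$.

We next solve the density equation. For $\alpha=(s,i)$ with $0\le s<t$, put $\tau=t-s$ and

$$
\Gamma_\tau=P'P^{\tau-1}\sum_{j=2}^{\tau}K^j,\qquad
Y_\alpha=\frac1\rho KP^{\tau-1}\big(\delta_{x'_\alpha}-P_{\psi_\alpha}\delta_{x_\alpha}\big)+\frac{\sin\xi_\alpha}{a\rho}\,\Gamma_\tau\delta_{x_\alpha}.
$$

Substituting $u_s=R_s+\sum_{0\le s'<s}G^{s-s'}KW_{s'}$ into (8) gives

$$
d_t=1+\sum_\alpha Y_\alpha+S_t,\qquad
S_t=P^t(d_0-1)+\sum_{s=0}^{t-1}P^{t-1-s}(P'R_s+J_s). \tag{13}
$$

**Lemma 5.** *Under $(H_t)$, $[E_t]_{\ell_t}\lesssim\Lambda^2$.*

*Proof.* For $t=0$ this follows from Lemma 4. For $t\ge1$, both $\|E_t\|$ and $\|Q_t\|$ are $\lesssim\Lambda^2$. So it suffices to consider the polynomially many discs with integer radius and center on the grid.

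By Lemma 3, $\mathcal V(f/d_t)\lesssim r+\Lambda r^2\lesssim r$, and $f/d_t$ has total mass at most $Cr^2$. In view of (9) and (12), we only need to prove $\int_BQ_t\lesssim\Lambda^2r$. Put

$$
A_\alpha=\frac{\sin\xi_\alpha}{a\rho}\,G^\tau\delta_{x_\alpha},\qquad F_\alpha=(1-K)Y_\alpha.
$$

Then $PX_{t-1}=\sum A_\alpha$, and

$$
Q_t=PR_{t-1}\cdot(1-K)d_t\;+\;PX_{t-1}\cdot(1-K)S_t\;+\;\Big(\sum A_\alpha\Big)\cdot\Big(\sum F_\alpha\Big). \tag{14}
$$

*First term.* By the symmetry of $K$, $|\int g\cdot(1-K)d_t|\le\mathcal V(g)\operatorname{osc}d_t$. For $g=\mathbf 1_B\cdot PR_{t-1}$, hypothesis $(H_t)$ gives $\mathcal V(g)\le C\Lambda r$. The contribution is $O_h(\Lambda^2r)$.

*Second term.* We have $\|P'R_s\|\le C\operatorname{osc}R_s$ and $\operatorname{osc}d_0\lesssim\Lambda$. By Lemma 1,

$$
\|(1-K)S_t\|\lesssim\frac\Lambda{\sqrt t}+\sum_{s=0}^{t-1}\frac1{t-s}\Big(\frac\Lambda{\sqrt{s+1}}+\Lambda^2\Big)\lesssim\frac\Lambda{\sqrt t}.
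$$

The contribution is $O_h(\lambda\Lambda r^2/\sqrt t)=O_h(\Lambda^2r)$.

*Third term, distinct indices.* Lemma 1 gives

$$
\int|A_\alpha|\lesssim\frac1\rho,\quad \|A_\alpha\|\lesssim\frac1{\rho\tau},\quad
\int|F_\alpha|\lesssim\frac1{\rho\tau^{1/2}},\quad \|F_\alpha\|\lesssim\frac1{\rho\tau^{3/2}}.
$$

All indices preceding $\alpha$ have lag at least $\tau$. By (6), Azuma's inequality and the grid argument, the sums over those indices satisfy

$$
\|A_{<\alpha}\|\lesssim\lambda,\qquad \|F_{<\alpha}\|\lesssim\lambda\tau^{-1/2}.
$$

The functions $A_\alpha$ and $F_\alpha$ are bounded combinations of deterministic kernels translated to within unit distance of $x_\alpha$. Every disc of radius $r+1$ contains at most $C\rho r^2$ particles. Integrating the absolute values of the kernels over the enlarged disc therefore gives predictable numbers $\gamma_\alpha$ with

$$
\int_B|A_\alpha|\le\frac{\gamma_\alpha}\rho,\qquad
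\int_B|F_\alpha|\le\frac{\gamma_\alpha}{\rho\sqrt\tau},\qquad
\gamma_\alpha\lesssim1,\qquad \sum_i\gamma_{(s,i)}\lesssim\rho r^2.
$$

The terms $\int_B(A_{<\alpha}\cdot F_\alpha+A_\alpha\cdot F_{<\alpha})$ are martingale differences of size $O_h(\lambda\gamma_\alpha/(\rho\sqrt\tau))$. The squares of these bounds sum to $O_h(\lambda^4r^2\sum_\tau\tau^{-1})$. The contribution is $O_h(\lambda^2r)$.

*Third term, equal indices.* We have $\int_BA_\alpha\cdot F_\alpha\lesssim\rho^{-2}\tau^{-3/2}\gamma_\alpha$. Replacing each such term by its conditional mean costs $O_h(\lambda^3r)$ in total, by Azuma's inequality. Lags $\tau>L^2/h$ contribute $O_h(\lambda^2r^2/L)$ in absolute value, and we discard them.

For bounded $g$, the expectation $\mathbb E[\sin\xi\,g(\psi+\xi)]$ differs from its value at $\psi=0$ by at most $C|\psi|\,\|g\|$. Setting $\psi_\alpha=0$ in the conditional means thus costs $O_h(\lambda^2\Lambda r^2)$. With $\sigma^2=a^{-2}\mathbb E\sin^2\xi$, the mean becomes $\rho^{-2}\int_BH_\tau(z-x_\alpha)\,dz$, where

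$$
H_\tau=G^\tau\cdot\Theta_\tau,\qquad
\Theta_\tau=(1-K)\Big(a^{-1}KP^{\tau-1}\,\mathbb E[\sin\xi\,\delta_{ve^{\mathrm i\xi}}]+\sigma^2\Gamma_\tau\Big).
$$

For $\tau\le L^2/h$, Hoeffding's inequality shows that both planar kernels have negligible mass farther than $L/3$ from $(\tau av,0)$. Up to a negligible error, we may therefore form their product in the plane and then periodize it.

Under the reflection $y\mapsto\bar y=(y_1,-y_2)$, the kernel $G^\tau$ is even and $\Theta_\tau$ is odd. Hence $H_\tau$ is odd, and the sum over the particles at lag $\tau$ equals

$$
\frac{\lambda^2}2\int_{\mathbb R^2}H_\tau(y)\,\big(n_s(B-y)-n_s(B-\bar y)\big)\,dy.
$$

The difference in parentheses is at most $Cr(1+|y_2|)$, because $d_s\le2$. Moreover, $\|\Theta_\tau\|\lesssim\tau^{-3/2}$ and $\int G^\tau(y)(1+|y_2|)\,dy\le C\sqrt\tau$. The expression is thus $O_h(\lambda^2r/\tau)$. Summing over $\tau$ completes the proof. ∎

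### 4.5 Proof of Theorem 1

By (12) and Lemmas 1 and 5,

$$
\|G^qE_s\|\lesssim\Lambda^2\big((q+1)^{-1/2}+(s+1)^{-1/2}\big).
$$

Splitting $G^q$ into two powers gives the same bound for $\operatorname{osc}(G^qE_s)$ with an extra factor $(q+1)^{-1/2}$. Summing in (8), we obtain

$$
\|R_{t+1}-G^{t+1}u_0\|\lesssim\Lambda^2\sqrt T,\qquad
\operatorname{osc}(R_{t+1}-G^{t+1}u_0)\lesssim\Lambda^2. \tag{15}
$$

Also $\|G^{t+1}u_0\|\le2\Lambda_0$ and $\operatorname{osc}(G^{t+1}u_0)\le C\Lambda_0(t+2)^{-1/2}$. By (5), the conditions on $R_{t+1}$ in $(H_{t+1})$ hold. Lemma 3 gives the condition on $d_{t+1}$. Finally, (10) gives

$$
|\psi_i^{t+1}|\le2\|X_t\|+2\|R_t\|+h^c\Lambda^2\le C\Lambda_0\le\Lambda/2.
$$

So $(H_t)$ implies $(H_{t+1})$ throughout the window.

In the first window, $(H_0)$ holds by Chernoff's bound for independent uniform points, applied to discs of radii $0.9$ and $1.1$ on a fine grid. There the mean of the $\psi_i^0$ is zero.

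Suppose now that a window of length $2T_0$ satisfies $(H_0)$, and that the mean of its $\psi_i^0$ is at most $\lambda$ in modulus. By Lemma 1, $G^{T_0-1}u_0$ is negligibly far from that mean. Then (15) and (10) improve the bound to $|\psi_i^{T_0}|\le Ch^c\lambda$.

Take as the next reference direction the multiple of $2\pi/N$ closest to the mean of the $\psi_i^{T_0}$. The window starting at $T_0$ then satisfies $(H_0)$, and its mean angle is at most $\pi/N\le\lambda$. Although this direction is random, our estimates hold for all $N$ deterministic choices at once. A union bound over these choices and over at most $e^h$ windows leaves a failure probability $N^{O(1)}e^{-3h}\le e^{-h}$.

Lemma 3 now gives the density bound in (3). Hoeffding's inequality gives $\varphi_t=a|N^{-1}\sum_ie^{\mathrm i\psi_i^t}|+O_h(N^{-1/2})$, and the modulus lies in $[1-\Lambda^2/2,1]$. This gives the other bound.

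Last, divide the torus into equal squares of side between $1/4$ and $1/3$. Testing $n_t-d_t$ against a Lipschitz bump shows that each square holds between $\rho/C$ and $C\rho$ particles. Particles in the same square, or in squares sharing a side, are all neighbors. So the network is connected and has diameter at most $CL$. A fixed fraction of the pairs are at Euclidean distance at least $L/4$, so $APL\ge L/C$. ∎

### 4.6 Proof of Theorem 2

If $t_*\le2T_0$, use the first window, with $t=t_*$. There $u_0=0$ and $\|d_0-1\|\lesssim\lambda$. Otherwise, choose a window in which $t_*$ corresponds to a time $t\in[T_0,2T_0]$. The contributions of $d_0-1$ and of $G^su_0$ to $S_t$ are then negligible, by Lemma 1.

In both cases, (13) and (15) give $\|S_t\|\lesssim\lambda+\Lambda^2T$. By (6), the first parts of the $Y_\alpha$ sum to $O_h(\lambda)$. These errors are $o(\lambda\ell_*)$, by (2) and $\ell_*\ge h^\kappa$. Hence, with probability tending to one,

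$$
d_t(z)-1=\sum_\alpha\frac{\sin\xi_\alpha}{a\rho}\,\Gamma_\tau(z-x_\alpha)+o(\lambda\ell_*).
$$

The sum is a martingale with increments $O_h(\lambda^2)$ and total conditional variance

$$
\sigma^2\lambda^2\sum_{\tau\le t}\int\Gamma_\tau(z-x)^2\,n_{t-\tau}(dx).
$$

By Lemma 1, $\|\Gamma_\tau\|\lesssim\tau^{-1/2}$, and $\int|\Delta\Gamma_\tau(z-x)|\,n_{t-\tau}(dx)\le C$ for every difference $\Delta$. Replacing $n_{t-\tau}$ by $Kn_{t-\tau}=d_{t-\tau}$ therefore changes the variance by $O_h(\lambda^2\sqrt T)=o(\lambda^2\ell_*^2)$. Since $d_{t-\tau}\to1$ uniformly, the variance is $(1+o(1))V+o(\lambda^2\ell_*^2)$, where

$$
V=\frac{\sigma^2}\rho\sum_{\tau\le t}\int\Gamma_\tau(x)^2\,dx
=\frac{\sigma^2}N\sum_{k\ne0}\sum_{\tau\le t}|\hat\Gamma_\tau(k)|^2. \tag{16}
$$

Here $k$ runs over the wave vectors of the torus.

For $|k|\le1$, the bound on $\hat P$ in the proof of Lemma 1 shows that the inner sum is at most $C\min(|k|^2t^3,|k|^{-4})$. For $|k|>1$, it is at most $C|\hat K(k)|^2$. Hence $V\le C\ell_*^2/\rho$. As $k\to0$,

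$$
|\hat P'(k)|\sim av|k_\perp|,\qquad -\log|\hat P(k)|^2\sim\Omega(k),\qquad 1-\hat K(k)\sim|k|^2/8.
$$

There are at least $L^2/(C\ell_*^2)$ modes with $10\le\ell_*|k|\le100$ and $|k_\perp|\ge|k|/2$. For each of them, $|\hat\Gamma_\tau|^2\ge\ell_*^2/C$ whenever $\ell_*^2/2\le\tau\le\ell_*^2$. Hence $V\ge\ell_*^2/(C\rho)$.

The number $V$ is known at the start of the window. After division by $\sqrt V$, the increments tend uniformly to zero and the conditional variance tends to one in probability. These two conditions imply convergence to $\mathcal N(0,1)$ [17, Corollary 3.1].

If $L^2\ll t$, put $\beta=|k|^2/8$. For each fixed mode $Lk$, the inner sum in (16) is asymptotic to

$$
a^2v^2k_\perp^2\int_0^\infty e^{-\tau\Omega}\Big(\frac{1-e^{-\tau\beta}}\beta\Big)^2d\tau
=\frac{2a^2v^2k_\perp^2}{\Omega(\Omega+\beta)(\Omega+2\beta)}.
$$

This is homogeneous of degree $-4$ in $k$. Dominated convergence, with the bounds above, gives (4). ∎

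### 4.7 Frozen flocks: proof of Theorem 3

Let $\mathsf A$ be the neighbor-averaging matrix of the frozen network. It is self-adjoint for the degree-weighted inner product. Let $(\mu_l,\phi_l)$ be its orthonormal eigenpairs, with $\mu_0=1$, and let $\mathcal E(g)=(g,(1-\mathsf A)g)$.

We use the squares of Section 4.5. Each is a clique of order $\rho$ particles, and adjacent squares are completely linked. This has three consequences:

- The total squared deviation of $g$ from its averages over the squares is at most $C\mathcal E(g)/\rho$.
- The squared differences of adjacent averages sum to at most $C\mathcal E(g)/\rho^2$.
- Keeping only pairs within a square in $(g,(1+\mathsf A)g)=\frac12\sum_{i\sim j}(g_i+g_j)^2$ gives $1+\mu_l\ge1/C$.

The effective resistance between two sites of an $M\times M$ periodic grid is $O(\log M)$ [18]. The first two facts therefore give $|\mathsf Ag(i)-\bar g|^2\le C\rho^{-2}(\log L)\,\mathcal E(g)$, where $\bar g$ is the weighted mean. Optimizing over $g$,

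$$
\sum_{l\ge1}\frac{\mu_l^2\,\phi_l(i)^2}{1-\mu_l}\le\frac{C\log L}{\rho^2}. \tag{17}
$$

Summing (17) with the degree weights gives $1-\mu_l\ge1/(CL^2\log L)$ for $l\ge1$. With $T'=\lceil h^2L^2\rceil$, the matrix $\mathsf A^{T'}$ is thus negligibly far from the projection onto constants. Moreover,

$$
\sum_{q=1}^{T'}\sum_j\mathsf A^q(i,j)^2\le C\rho\sum_{q=1}^{T'}\sum_l\mu_l^{2q}\phi_l(i)^2
\le C\Big(\frac{T'}N+\frac{\log L}\rho\Big)\lesssim\lambda^2.
$$

Reset the clock at the freezing time, when $|\psi_i^0|\le\Lambda/2$. As long as $|\psi_i^s|\le\Lambda$, Step 1 of Lemma 4 gives

$$
\psi^{s+1}=\mathsf A(\psi^s+a^{-1}\sin\xi^s)+U^s,
$$

where $a$ corresponds to the current noise amplitude. By Azuma's inequality, for $s\le T'$,

$$
\|\psi^s-\mathsf A^s\psi^0\|\lesssim\lambda+\Lambda^2\sqrt{T'}+\Lambda^3T'\lesssim\lambda.
$$

Since $\mathsf A$ contracts the supremum norm, the angles stay below $\Lambda$. At time $T'$ they are within $\Lambda/2$ of a constant. We recenter and repeat, at most $e^h$ times. The bound on the order parameter follows as in Section 4.5, using $\rho\ge\sqrt N$. ∎

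## 5. Conclusions

We have proved, for the SVM with its full dynamics and any noise amplitude $0<\eta<1$, that a homogeneous flock of effective dimension $D>4$ keeps the mean-field order parameter for stretched-exponential times. The same holds after the flock is frozen. The variance of the density grows as $t/\rho$ and saturates at order $L^4/N$. For $D\le4$, it reaches order one, up to logarithms, before it can saturate. The value four thus follows from the competition between diffusion and the transport of mass by heading fluctuations.

Our results concern the backward update, an aligned start, and densities that grow at least as a power of $\log N$. They do not describe the stationary measure, the limit of infinite size at fixed density, or the order of the noise-driven transition. For $D\le4$ they do not imply a loss of polarization.

The clusters of [3,4] are finite objects in a dilute system, whereas our flock fills the box. We conjecture that the agreement of the exponents has a dynamical cause: a cluster of mass $m_c$ spreads until its size is about $m_c^{1/4}$, and is then broken up by the fluctuations computed here. Proving this would require control of the dilute boundary of a cluster, and remains open.
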